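\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A simple EPTAS for machine scheduling with bag-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Minimizing the makespan on identical machines is a basic problem in the theory of approximation algorithms. In the variant with bag-constraints, the jobs come partitioned into bags and no machine may receive two jobs of one bag. Das and Wiese found a PTAS for this variant, and Grage, Jansen and Klein strengthened it to an EPTAS.

We give a much shorter proof that an EPTAS exists. We show that, at a small loss, \emph{every} bag can be split into a bag of large jobs and a bag of small jobs. After this, the small jobs affect the placement of the large ones only through a single convex function. The algorithm solves an integer program in fixed dimension, inserts the large jobs one by one, and adds the small jobs in one greedy pass. It needs no fractional assignments and no flows. The only outside result used is the algorithm for integer programming in fixed dimension.
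\end{abstract}

\section{Introduction}\label{S:Intro}

In \emph{makespan minimization} we are given $m$ identical machines and $n$ jobs, where job $j$ has a rational size $p_j\ge 0$. A schedule assigns each job to a machine. The load of a machine is the total size of its jobs, and we want the largest load, the \emph{makespan}, to be as small as possible.

The problem is strongly NP-hard, so one looks for approximation schemes. A \emph{polynomial-time approximation scheme} (PTAS) finds, for each fixed $\eps>0$, a schedule of makespan at most $(1+\eps)\OPT$ in polynomial time. The scheme is \emph{efficient} (an EPTAS) if its running time on an instance $I$ is $f(1/\eps)\cdot|I|^{O(1)}$, with an exponent that does not depend on $\eps$. Hochbaum and Shmoys \cite{HS} gave a PTAS for makespan minimization, and several EPTASs are known, see for example \cite{AAWY,JKV}.

A natural extension forbids certain pairs of jobs to share a machine. Bodlaender, Jansen and Woeginger \cite{BJW} studied this setting, with the forbidden pairs given as the edges of a graph. This paper concerns the case in which the graph is a disjoint union of cliques.

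\subsection{Machine scheduling with bag-constraints}

In \emph{machine scheduling with bag-constraints} the input includes a partition of the jobs into \emph{bags}. A schedule is \emph{feasible} if each machine holds at most one job of each bag, and $\OPT$ is the least makespan of a feasible schedule. A bag may stand, for instance, for the replicas of a task that has to survive a machine failure.

Das and Wiese \cite{DW} gave a PTAS for this problem, and Grage, Jansen and Klein \cite{GJK} gave an EPTAS. We know of no other proof of the latter result. An equivalent problem, in which the entries of each column of a matrix are permuted so as to minimize the largest row sum, was studied earlier with constant approximation ratios \cite{CY,Hsu}. Related work includes an asymptotic scheme for bin packing with the same constraints \cite{DKS} and a $(2-\frac1m)$-approximation for general matroid constraints \cite{BLRT}.

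As explained in \cite{GJK}, the difficulty is that the large jobs cannot be placed without regard to the small ones. There are two reasons. First, a large job closes its machine to the small jobs of its own bag. Second, bags of small jobs may force load onto machines that are already full.

The proof in \cite{GJK} selects a constant number of \emph{priority bags}, and separates large from small jobs in the other bags by means of \emph{filler-jobs}. The priority bags stay mixed. Their small jobs are therefore assigned to machine patterns by a mixed integer program, then merged, scheduled and rounded. Some of them have to be moved once more, because the large jobs of their bags have been swapped in the meantime. The small jobs of the other bags are scheduled by a two-level greedy algorithm, and their medium jobs by a flow computation.

Two observations let us avoid these steps.
\begin{itemize}
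\item \emph{All bags can be split} (Lemma~\ref{lem:split}). Bags with few large jobs leave room to make way for the fillers. Bags with many large jobs are so rare that their fillers can simply be paid for. This removes the first difficulty altogether.
\item \emph{The small jobs then reduce to one convex function.} Let $W(k)$ be the least total size of small jobs that any $k$ machines must receive. It suffices that the $k$ fullest machines have room for $W(k)$, for a constant number of values of $k$ (Lemma~\ref{lem:small}). This condition can be written as linear inequalities in the pattern variables, so no variables for small jobs are needed.
\end{itemize}
With them we obtain a short proof of the theorem of Grage, Jansen and Klein.

\begin{theo}\label{thm:main}
Machine scheduling with bag-constraints on identical machines admits an EPTAS.
\end{theo}

Several ingredients come from earlier work, and we prove them in the form we need. The choice of the size threshold, and the idea of spreading medium jobs evenly when their bag has few large jobs, are from \cite{DW}. Filler-jobs, priority bags and the exchange of jobs of equal size are from \cite{GJK}, and Lemmas~\ref{lem:merge} and~\ref{lem:large} are streamlined versions of arguments given there. The greedy rule for small jobs is the bag-LPT rule of \cite{GJK}. Our analysis of it adapts their analysis of its two-level variant. Guessing the makespan and solving an integer program over patterns are standard techniques \cite{HS,AAWY}.

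Section~\ref{S:Prel} classifies the jobs and splits the bags. Section~\ref{S:ILP} sets up the integer program and places the large jobs. Section~\ref{S:Small} places the small jobs and completes the proof of Theorem~\ref{thm:main}. The five lemmas are proved in the appendix.

\section{Preliminaries}\label{S:Prel}

Throughout, $1/\eps$ is an integer and $\eps\le 1/12$. We compute a schedule of makespan at most $(1+18\eps)\OPT$, which suffices after rescaling $\eps$.

We assume that no bag has more than $m$ jobs, since otherwise there is no feasible schedule. We also assume that $m<n$ and that the largest size $p_{\max}$ is positive, since otherwise the problem is trivial. Then $p_{\max}\le\OPT\le np_{\max}$. We add jobs of size $0$ until \emph{every bag has exactly $m$ jobs}. This does not change the optimum and leaves at most $n^2$ jobs.

We describe a procedure that takes a guess $\tau\ge p_{\max}$ and either fails or returns a feasible schedule of makespan at most $(1+15\eps)\tau$. It does not fail if $\OPT\le\tau$. We run it for $\tau=(1+\eps)^ip_{\max}$ with $i=0,1,2,\dots$ until it succeeds. This happens after $O(\eps^{-1}\log n)$ guesses and with $\tau\le(1+\eps)\OPT$. The resulting makespan is at most $(1+\eps)(1+15\eps)\OPT\le(1+18\eps)\OPT$.

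From now on we fix a guess and scale the sizes so that $\tau=1$. We call the scaled instance $I$. All its sizes are at most $1$. If their sum exceeds $m$, then $\OPT>1$ and the procedure fails. So we assume that the sum is at most $m$.

\subsection{Classification of jobs}

The $1/\eps$ intervals $(\delta,\delta/\eps]$ with $\delta\in\{\eps^2,\eps^3,\dots,\eps^{1/\eps+1}\}$ are pairwise disjoint. We can therefore choose one of these values $\delta$ such that
\begin{equation}\label{eq:gap}
\sum_{j:\ \delta<p_j\le\delta/\eps}p_j\ \le\ \eps m .
\end{equation}
A job is \emph{small} if $p_j\le\delta$ and \emph{large} otherwise. A large job with $p_j\le\delta/\eps$ is also called \emph{medium}. Medium jobs play a role only in the proof of Lemma~\ref{lem:split}. The algorithm treats them like all other large jobs.

\subsection{Instance transformation}

\begin{defi}
The instance $I'$ is obtained from $I$ by replacing every bag $B$ with two bags.
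\begin{itemize}
\item The \emph{upper bag} $B^+$ contains the large jobs of $B$, with their sizes rounded up to multiples of $\eps\delta$.
\item The \emph{lower bag} $B^-$ contains the small jobs of $B$ and, for each large job of $B$, a new \emph{filler-job} of size $\delta$.
\end{itemize}
\end{defi}

Thus every lower bag consists of exactly $m$ small jobs, and no constraint of $I'$ links a large job to a small one. The large jobs of $I'$ have at most $d:=1/(\eps\delta)$ different sizes. The next two lemmas show that it is enough to schedule $I'$.

\begin{lem}\label{lem:split}
If $I$ has a feasible schedule of makespan at most $1$, then $I'$ has a feasible schedule of makespan at most $1+10\eps$.
\end{lem}

\begin{lem}\label{lem:merge}
A feasible schedule of $I'$ can be turned, in polynomial time, into a feasible schedule of $I$ whose makespan is no larger.
\end{lem}

In Sections~\ref{S:ILP} and~\ref{S:Small}, jobs and sizes are those of $I'$. We set
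\[
T:=1+11\eps<2,\qquad q:=2/\delta,\qquad H:=\{0,\eps,2\eps,\dots,T\}.
\]
A set of large jobs of total size at most $T$ has fewer than $q$ elements. Moreover $|H|=1/\eps+12\le2/\eps$.

\section{ILP}\label{S:ILP}

The integer linear program (ILP) decides which sizes of large jobs go on each machine. It keeps track of the bag-constraints of only a constant number of upper bags.

\begin{defi}
Let $r:=q(d+1)$. For each size $s$ of a large job, let $P_s$ consist of the $r$ upper bags with the most jobs of size $s$. Ties are broken arbitrarily, and if there are fewer than $r$ upper bags, then $P_s$ contains all of them. An upper bag is a \emph{priority bag} if it belongs to some $P_s$.

A large job of size $s$ has the \emph{label} $(s,B)$ if it lies in a priority bag $B$, and the label $(s,*)$ otherwise.
\end{defi}

\begin{defi}
A \emph{pattern} is a possibly empty multiset $C$ of labels whose sizes sum to at most $T$ and in which each priority bag is named at most once. Its \emph{height} $h(C)\in H$ is the sum of its sizes, rounded up to a multiple of $\eps$.
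\end{defi}

We write $C(\lambda)$ for the multiplicity of the label $\lambda$ in $C$, and $n_\lambda$ for the number of jobs with label $\lambda$. There are at most $dr$ priority bags and hence at most $d(dr+1)$ labels. The number $z$ of patterns therefore satisfies
\[
z\le\bigl(d(dr+1)+1\bigr)^q=2^{(1/\eps)^{O(1/\eps)}} .
\]

We turn to the small jobs. For $1\le k\le m$, let $w_k$ be the sum, over all lower bags, of the size of the $k$-th smallest job in the bag. Put
\[
W(k):=w_1+\dots+w_k,\qquad W(0):=0 .
\]
In a feasible schedule every machine holds exactly one job of each lower bag. So any $k$ machines together hold small jobs of total size at least $W(k)$.

The ILP has a variable $x_C\in\mathbb{Z}_{\ge0}$ for each pattern $C$, which counts the machines that use $C$. With the abbreviation $X_h:=\sum_{C:\,h(C)\ge h}x_C$, its constraints are
\begin{align}
\sum_C x_C&=m, \label{eq:machines}\\
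\sum_C C(\lambda)\,x_C&=n_\lambda &&\text{for every label }\lambda, \label{eq:labels}\\
W(X_h)&\le\sum_{C:\,h(C)\ge h}\bigl(T-h(C)\bigr)\,x_C &&\text{for every }h\in H. \label{eq:room}
\end{align}
Constraints \eqref{eq:machines} and \eqref{eq:labels} provide a pattern for each machine and a place for each large job. Constraint \eqref{eq:room} asks that the machines of height at least $h$ have room for the small jobs that they cannot avoid.

Constraint \eqref{eq:room} can be written linearly. Since $w_1\le\dots\le w_m$, we have
\[
W(X)=\max_{1\le k\le m}\bigl(W(k)+(X-k)\,w_k\bigr)\qquad\text{for all }X\in\{0,\dots,m\}.
\]
So for each $h$ it is equivalent to the $m$ linear inequalities obtained by replacing its left-hand side with $W(k)+(X_h-k)w_k$, for $k=1,\dots,m$.

\begin{lem}\label{lem:ilp}
If $I'$ has a feasible schedule of makespan at most $1+10\eps$, then the ILP has a solution.
\end{lem}

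To solve the ILP we use the theorem of Lenstra \cite{Lenstra}, as improved by Kannan \cite{Kannan}: \emph{given a system of rational linear inequalities with $z$ variables and encoding length $L$, one can find an integer solution, or decide that there is none, in time $z^{O(z)}L^{O(1)}$.} For our ILP this takes time $f(1/\eps)\cdot|I|^{O(1)}$.

If the ILP has no solution, the procedure fails. Otherwise we give each pattern $C$ to $x_C$ machines and write $C_i$ for the pattern of machine $i$.

\subsection{Large jobs}

The patterns ignore the constraints of the non-priority bags. These constraints can nevertheless be met at no cost, because the priority bags offer many jobs to exchange with. A priority job may end up on a different machine than the ILP intended. This is harmless, as its bag contains no small jobs.

\begin{lem}\label{lem:large}
Given a solution of the ILP, we can compute in polynomial time a feasible schedule of the large jobs in which each machine $i$ has load at most $h(C_i)$.
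\end{lem}

\section{Small jobs}\label{S:Small}

We regard machine $i$ as having initial load exactly $h_i:=h(C_i)$, which can only overestimate its load. For $h\in H$ let $M_h:=\{i: h_i\ge h\}$. Constraint \eqref{eq:room} then reads
\begin{equation}\label{eq:room2}
W(|M_h|)+\sum_{i\in M_h}h_i\ \le\ T\,|M_h|\qquad\text{for every }h\in H.
\end{equation}

We apply \emph{bag-LPT} to all machines at once. It handles the lower bags in an arbitrary order, one bag per round. In each round it sorts the machines by non-increasing current load and gives the $k$-th machine the $k$-th smallest job of the bag. Every machine gets one job of every lower bag, so the result is feasible.

\begin{lem}\label{lem:small}
If the initial loads $h_i\in H$ satisfy \eqref{eq:room2}, then bag-LPT ends with all loads at most $T+4\eps$.
\end{lem}

This completes the proof of Theorem~\ref{thm:main}. Indeed, if $I$ has a feasible schedule of makespan at most $1$, then the ILP has a solution by Lemmas~\ref{lem:split} and~\ref{lem:ilp}, so the procedure does not fail. Whenever the ILP has a solution, Lemmas~\ref{lem:large} and~\ref{lem:small} yield a feasible schedule of $I'$ with makespan at most $T+4\eps=1+15\eps$. Lemma~\ref{lem:merge} turns it into such a schedule of $I$. These are the two properties required in Section~\ref{S:Prel}. Apart from solving the ILP, all steps take time polynomial in $|I|$, $1/\delta$ and $z$. The total running time is therefore
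\[
2^{2^{(1/\eps)^{O(1/\eps)}}}\cdot|I|^{O(1)} .
\]

\section{Conclusion}

We have given a short proof that machine scheduling with bag-constraints has an EPTAS. Once every bag is split, large and small jobs interact only through the machine loads, and constraint \eqref{eq:room} captures this interaction up to an additive error of $O(\eps)$.

As in \cite{GJK}, the running time is triply exponential in $1/\eps$. One of the exponentials comes from the threshold $\delta$, and it would be interesting to know whether the bags can be split at a threshold polynomial in $\eps$. One may also ask whether the approach extends to machines with different speeds or to the matroid constraints of \cite{BLRT}.

\begin{thebibliography}{99}

\bibitem{AAWY}
N.~Alon, Y.~Azar, G.~J. Woeginger and T.~Yadid.
Approximation schemes for scheduling on parallel machines.
\emph{Journal of Scheduling} 1(1):55--66, 1998.

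\bibitem{BLRT}
K.~B\'erczi, S.~Liu, V.~Reis and J.~Tarnawski.
Weighted equitability and matroid-constrained discrepancy.
arXiv:2608.13983, 2026.

\bibitem{BJW}
H.~L. Bodlaender, K.~Jansen and G.~J. Woeginger.
Scheduling with incompatible jobs.
\emph{Discrete Applied Mathematics} 55(3):219--232, 1994.

\bibitem{CY}
E.~G. Coffman, Jr.\ and M.~Yannakakis.
Permuting elements within columns of a matrix in order to minimize maximum row sum.
\emph{Mathematics of Operations Research} 9(3):384--390, 1984.

\bibitem{DW}
S.~Das and A.~Wiese.
On minimizing the makespan when some jobs cannot be assigned on the same machine.
In \emph{Proc.\ ESA 2017}, LIPIcs 87, article 31, 2017.

\bibitem{DKS}
I.~Doron-Arad, A.~Kulik and H.~Shachnai.
An APTAS for bin packing with clique-graph conflicts.
arXiv:2011.04273, 2020.

\bibitem{GJK}
K.~Grage, K.~Jansen and K.-M. Klein.
An EPTAS for machine scheduling with bag-constraints.
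In \emph{Proc.\ SPAA 2019}. arXiv:1810.07510, 2018.

\bibitem{HS}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: theoretical and practical results.
\emph{Journal of the ACM} 34(1):144--162, 1987.

\bibitem{Hsu}
W.-L. Hsu.
Approximation algorithms for the assembly line crew scheduling problem.
\emph{Mathematics of Operations Research} 9(3):376--383, 1984.

\bibitem{JKV}
K.~Jansen, K.-M. Klein and J.~Verschae.
Closing the gap for makespan scheduling via sparsification techniques.
\emph{Mathematics of Operations Research} 45(4):1371--1392, 2020.

\bibitem{Kannan}
R.~Kannan.
Minkowski's convex body theorem and integer programming.
\emph{Mathematics of Operations Research} 12(3):415--440, 1987.

\bibitem{Lenstra}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research} 8(4):538--548, 1983.

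\end{thebibliography}

\appendix

\section{Proofs of Section \ref{S:Prel}}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $\sigma$ be a feasible schedule of $I$ with makespan at most $1$. We use the unrounded sizes until the last step. Call a bag \emph{crowded} if it has more than $m/2$ large jobs.

The filler of a large job $j$ has size $\delta$. This is at most $p_j$ if $j$ is medium and at most $\eps p_j$ otherwise. By \eqref{eq:gap}, and since all jobs of $I$ have total size at most $m$, the fillers have total size at most $2\eps m$. Each crowded bag contributes more than $\delta m/2$ to this total. Hence there are at most $4\eps/\delta$ crowded bags.

We \emph{postpone} the medium jobs of the bags that are not crowded. All other jobs of $I$ go where $\sigma$ puts them. Every filler goes where $\sigma$ puts its large job, even if that job is postponed. This violates no constraint of $I'$. Fix a machine and a job $j$ that $\sigma$ assigns to it. Together with its filler, if it has one, $j$ now contributes the following load:
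\[
\begin{array}{ll}
p_j & \text{if $j$ is small,}\\
\delta\le p_j & \text{if $j$ is postponed,}\\
p_j+\delta\le(1+\eps)p_j\quad & \text{if $j$ is large but not medium,}\\
p_j+\delta & \text{if $j$ is medium and its bag is crowded.}
\end{array}
\]
The last case occurs at most once per crowded bag. So the machine has load at most $(1+\eps)+(4\eps/\delta)\,\delta=1+5\eps$.

Now insert the postponed jobs one at a time. Let $j\in B^+$ be the next one. Since $B$ is not crowded, at least $m/2$ machines hold no job of $B^+$. By \eqref{eq:gap}, one of them holds postponed jobs of total size at most $2\eps$, and we put $j$ there. As $p_j\le\delta/\eps\le\eps$, no machine ever holds postponed jobs of total size more than $3\eps$.

The resulting schedule is feasible and has makespan at most $1+8\eps$. Rounding increases the size of a large job $j$ by at most $\eps\delta\le\eps p_j$. The makespan in $I'$ is thus at most $(1+\eps)(1+8\eps)\le1+10\eps$.
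\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
Restore the original sizes of the large jobs, and treat each bag $B$ of $I$ separately. Let $U$ be the set of machines that hold a job of $B^+$. Every machine holds exactly one job of $B^-$, and exactly $|U|$ of these jobs are fillers. So the number of non-fillers of $B^-$ on machines in $U$ equals the number of fillers of $B^-$ on machines outside $U$. Move each of these non-fillers to the place of a different one of these fillers, and delete all fillers of $B^-$.

Every machine now holds exactly one job of $B$. No load has grown, because a job of size at most $\delta$ was only ever moved to replace a filler of size $\delta$.
\end{proof}

\section{Proofs of Section \ref{S:ILP}}

\begin{proof}[Proof of Lemma \ref{lem:ilp}]
Take a feasible schedule of $I'$ with makespan at most $1+10\eps=T-\eps$. On each machine, the labels of the large jobs form a pattern. Let $x_C$ be the number of machines with pattern $C$. Then \eqref{eq:machines} and \eqref{eq:labels} hold.

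On a machine with pattern $C$, the large jobs have total size at least $h(C)-\eps$, so the small jobs have total size at most $T-h(C)$. The $X_h$ machines whose pattern has height at least $h$ hold small jobs of total size at least $W(X_h)$. Summing over these machines gives \eqref{eq:room}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
View each entry of $C_i$ as a slot on machine $i$. By \eqref{eq:labels}, we can put every job of a priority bag into a slot with its label. This is feasible, since a pattern names each priority bag at most once. From now on we disregard the labels. We maintain a feasible partial schedule in which every placed job occupies its own slot of its own size. This guarantees the bound on the loads, and every machine holds fewer than $q$ jobs at all times.

If there is no non-priority bag, we are done. Otherwise $|P_s|=r$ for every size $s$. Let $t_s$ be the least number of jobs of size $s$ in a bag of $P_s$. Then every non-priority bag has at most $t_s$ jobs of size $s$. We insert the remaining jobs one at a time, in non-decreasing order of the value $t_s$ of their size $s$.

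Let $j$ be the next job, $B$ its upper bag and $s$ its size, and put $t:=t_s$. By \eqref{eq:labels} there are as many slots of size $s$ as jobs of size $s$, so some machine $i$ has an empty slot of size $s$. We make two counts.
\begin{itemize}
\item At least $r-q=qd$ bags of $P_s$ have no job on machine $i$. Together they contain at least $qdt$ jobs of size $s$, all of them already placed. Call these jobs \emph{candidates}.
\item The job $j$ and all placed jobs of $B$ have sizes $s'$ with $t_{s'}\le t$. There are at most $d$ such sizes, and $B$ has at most $t$ jobs of each. Since $j$ is not placed yet, fewer than $dt$ machines hold a job of $B$. These machines hold fewer than $qdt$ jobs in total.
\end{itemize}
Hence some candidate $j'$ lies on a machine that holds no job of $B$. Move $j'$ to the empty slot on machine $i$, and put $j$ into the slot that $j'$ has left. Both jobs arrive on a machine with no other job of their bag, so the schedule stays feasible.
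\end{proof}

\section{Proof of Section \ref{S:Small}}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Write $L_i$ for the current load of machine $i$. We first show that for any two machines $i$ and $i'$,
\begin{equation}\label{eq:inv}
\text{if $L_i\le L_{i'}+\delta$ holds before a round, then it holds after the round.}
\end{equation}
If $L_i\le L_{i'}$ before the round, this is true because all sizes lie in $[0,\delta]$. If $L_i>L_{i'}$, then $i$ gets a job no larger than the one that $i'$ gets, so $L_i-L_{i'}$ does not grow.

From now on $L_i$ denotes the final load, and the machines are numbered so that $L_1\ge\dots\ge L_m$. Let $k$ be the first index with $L_k>L_{k+1}+\delta$, or $k=m$ if there is none. Put $S:=\{1,\dots,k\}$.

We claim that $L_k\le T$. By \eqref{eq:inv}, each machine in $S$ was more than $\delta$ above each machine outside $S$, both initially and after every round. Since this held initially, $S=M_h$ for $h:=\min_{i\in S}h_i$. Since it held before every round, $S$ received the $k$ smallest jobs of every lower bag, and these have total size $W(k)$. So \eqref{eq:room2} gives
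\[
kL_k\ \le\ \sum_{i\in S}L_i\ =\ W(k)+\sum_{i\in S}h_i\ \le\ kT .
\]

It remains to bound $L_1-L_k$. By \eqref{eq:inv}, machines with the same initial load end within $\delta$ of each other. Thus all final loads lie in a union of $|H|$ closed intervals of length $\delta$. Extend each of these intervals upwards by $\delta$. Consecutive values among $L_1,\dots,L_k$ differ by at most $\delta$, so the extended intervals cover $[L_k,L_1]$. As $|H|\le2/\eps$ and $\delta\le\eps^2$, we conclude that
\[
L_1\ \le\ L_k+2\delta|H|\ \le\ T+4\eps . \qedhere
\]
\end{proof}

\end{document}
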